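\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Cut and Rejoin:\\ A Short Proof of an Asymptotic Bound on Norin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A strong form of a conjecture of Norin (2008) predicts that, however the edges of the hypercube $Q_n$ are $2$-colored, some antipodal geodesic changes color at most once. Kirchweger, Peitl, Subercaseaux, and Szeider (2025) used a SAT solver to show that $0.3125n+6$ changes always suffice, and Hollom (2026) obtained $(\pi/2+o(1))\sqrt n$ by an induction on weighted averages of optimal path costs. We give a direct proof of the first bound that needs neither a computer nor an induction. We cut all geodesics between two antipodal vertices into edges, and rejoin the edges at each vertex with the red ones first. For a random starting vertex, the resulting geodesics have on average at most $\sqrt{8n}-2\le n/4+6$ color changes, for every $n\ge2$.
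\end{abstract}

\section{Introduction}

How often must a shortest path between opposite corners of a $2$-edge-colored hypercube change color, if we may choose both the corners and the path? The conjectured answer is once. The first upper bounds were linear in the dimension $n$: \citet{LL} obtained $\lfloor n/2\rfloor$, \citet{Dvorak} obtained $(3/8+o(1))n$ by analyzing colorings of $Q_3$, and \citet{KPSS} reached $0.3125n+6$ through a SAT computation on $Q_6$ that took about $124$ CPU hours. \citet{Hollom} then proved the bound $(\pi/2+o(1))\sqrt n$ by hand. His argument is the simplest earlier route we know to the bound of Kirchweger et al., and it is the closest work to ours.

This note gives a shorter route. It uses Hollom's observation that, seen from a random starting vertex, the edges entering and leaving a given vertex have nearly the same proportion of red. We simplify his proof in two ways:
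\begin{enumerate}
\item We construct the geodesics explicitly and count their color changes exactly, by comparing two sorted lists. This replaces his optimal-cost functions, their three weighted averages, and the induction that links them.
\item We bound the difference between the two proportions by a swapping symmetry. This replaces his hypergeometric calculation, at the price of a larger constant in front of $\sqrt n$.
\end{enumerate}

Section~\ref{sec:conj} states the results, and Section~\ref{sec:proof} contains the entire proof. Section~\ref{sec:var} records some variations, and Section~\ref{sec:concl} concludes.

\subsection{Conjectures and Contributions}\label{sec:conj}

Let $n\ge2$. The vertices of $Q_n$ are the strings in $\{0,1\}^n$, and two strings are adjacent when they differ in a single coordinate. We write $d(u,v)$ for graph distance, and $\bar u$ for the \emph{antipode} of $u$, obtained by flipping every coordinate. An \emph{antipodal geodesic} is a shortest path from some $u$ to $\bar u$. Such a path flips each coordinate once, so there are $n!$ of them for each $u$. When the edges are colored red and blue, $\gamma(P)$ denotes the number of \emph{color changes} of a path $P$, that is, of interior vertices at which its two edges differ in color.

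\citet{Norin} conjectured that if every edge $uv$ differs in color from $\bar u\bar v$, then some monochromatic path joins two antipodal vertices. This was proved by \citet{WY}, and a shorter proof was given by \citet{Dj}. These proofs concern only such colorings, and the path they find need not be a geodesic. The following strengthening, which builds on a variant due to \citet{FS}, is to our knowledge still open.

\begin{conjecture}[\citealp{LL}]\label{conj}
Every $2$-edge-coloring of $Q_n$ has an antipodal geodesic $P$ with $\gamma(P)\le1$.
\end{conjecture}

Our goal is the following bound toward Conjecture~\ref{conj}. (The same paper also verifies small cases of these conjectures by computer. We do not reprove that separate result.)

\begin{theorem}[\citealp{KPSS}]\label{thm:kpss}
Let $n\ge2$. Every $2$-edge-coloring of $Q_n$ has an antipodal geodesic $P$ with $\gamma(P)\le0.3125n+6$.
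\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{thm:main}
Let $n\ge2$. Every $2$-edge-coloring of $Q_n$ has an antipodal geodesic $P$ with $\gamma(P)\le\sqrt{8n}-2$.
\end{theorem}

Theorem~\ref{thm:kpss} follows for every $n\ge 2$, because $\sqrt{8n}\le n/4+8$ by the AM--GM inequality.

\section{The Asymptotic Bound}\label{sec:proof}

\citet{Dvorak} and \citet{KPSS} take a random geodesic and improve it inside small subcubes, which requires understanding all colorings of those subcubes. We take all geodesics from one vertex at once and let them trade edges. The procedure, Algorithm~\ref{alg}, is the standard decomposition of a flow into paths, with the choice at each vertex made according to color.

Fix a $2$-edge-coloring of $Q_n$. Given a starting vertex $u$, orient every edge away from $u$. A vertex $v$ with $d(u,v)=k$ then has $k$ incoming and $n-k$ outgoing edges. For $0<k<n$, let $a(u,v)$ be the fraction of its incoming edges that are red, and $b(u,v)$ the fraction of its outgoing edges that are red.

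\begin{algorithm}[ht]
\caption{Cut and Rejoin}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A $2$-edge-coloring of $Q_n$ and a vertex $u$
\STATE Cut each of the $n!$ geodesics from $u$ to $\bar u$ into its edges, keeping all copies of each edge
\FOR{each vertex $v\notin\{u,\bar u\}$}
\STATE List the copies entering $v$, red ones first
\STATE List the copies leaving $v$, red ones first
\STATE For every $j$, join the $j$-th copy in the first list to the $j$-th copy in the second
\ENDFOR
\RETURN the resulting paths
\end{algorithmic}
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tabular}{r|cccc|cc|cccccc}
entering $v$ & R&R&R&R&\textbf{R}&\textbf{R}&B&B&B&B&B&B\\
leaving $v$  & R&R&R&R&\textbf{B}&\textbf{B}&B&B&B&B&B&B
\end{tabular}
\caption{The two lists when $n=5$, $k=2$, $a=1/2$, and $b=1/3$. Of the $12$ geodesics through $v$, six change color there before the rejoining and two do afterwards.}
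\end{figure}

\begin{lemma}\label{lem:rejoin}
Algorithm~\ref{alg} returns $n!$ geodesics from $u$ to $\bar u$, not necessarily distinct. If $d(u,v)=k$ with $0<k<n$, then exactly $k!\,(n-k)!\,|a(u,v)-b(u,v)|$ of them change color at $v$.
\end{lemma}

\begin{proof}
Exactly $N=k!\,(n-k)!$ of the original geodesics pass through $v$, so both lists at $v$ have length $N$. Thus every copy receives one predecessor unless it leaves $u$, and one successor unless it enters $\bar u$. Since every step moves away from $u$, the copies form $n!$ geodesics from $u$ to $\bar u$.

By symmetry, each incoming edge at $v$ has $N/k$ copies, and each outgoing edge has $N/(n-k)$ copies. So the first list begins with exactly $a(u,v)N$ red copies, and the second with exactly $b(u,v)N$. Their colors therefore differ in exactly $|a(u,v)-b(u,v)|\,N$ positions.
\end{proof}

It remains to show that $a$ and $b$ are usually close.

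\begin{lemma}\label{lem:balance}
Fix a vertex $v$ and an integer $0<k<n$, and let $m=\min(k,n-k)$. If $u$ is uniformly random among the vertices at distance $k$ from $v$, then $\E|a(u,v)-b(u,v)|\le1/\sqrt m$.
\end{lemma}

\begin{proof}
Put the $n$ edges at $v$ in uniformly random order, and obtain $u$ from $v$ by flipping the coordinates of the first $k$ edges. Then $u$ has the required distribution, and these $k$ edges are the incoming ones. Let $x_i$ be $1$ if the $i$-th edge is red and $0$ otherwise, and set
\[
Z=\frac1m\sum_{j=1}^m(x_j-x_{k+j}).
\]
Given $u$, the $j$-th edge is a uniformly random incoming edge and the $(k+j)$-th is a uniformly random outgoing edge. Hence $\E[Z\mid u]=a(u,v)-b(u,v)$.

Swapping positions $j$ and $k+j$ preserves the distribution of the order, negates the $j$-th summand, and leaves the others unchanged. So the product of two distinct summands has expectation zero. Each summand has square at most $1$, which gives $\E Z^2\le1/m$. Therefore
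\[
\E|a(u,v)-b(u,v)|\le\E|Z|\le\sqrt{\E Z^2}\le1/\sqrt m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $u$ uniformly at random, and then choose $P$ uniformly among the $n!$ geodesics returned by Algorithm~\ref{alg}. By Lemma~\ref{lem:rejoin},
\[
\E\gamma(P)=\sum_{k=1}^{n-1}\ \frac1{2^n\binom nk}\sum_{(u,v):\,d(u,v)=k}|a(u,v)-b(u,v)|.
\]
The $k$-th term is an average over all ordered pairs at distance $k$. Applying Lemma~\ref{lem:balance} for each $v$, we get
\[
\E\gamma(P)\le\sum_{k=1}^{n-1}\frac1{\sqrt{\min(k,n-k)}}
\le2\sum_{m=1}^{\lfloor n/2\rfloor}\frac1{\sqrt m}
\le2\left(1+\int_1^{n/2}\frac{dx}{\sqrt x}\right)=\sqrt{8n}-2.
\]
Some outcome $P$ has at most this many color changes.
\end{proof}

\section{Variations}\label{sec:var}

Nothing in this section is needed for Theorems~\ref{thm:kpss} and~\ref{thm:main}.

\paragraph{The constant.}
The quantity $|a(u,v)-b(u,v)|$ is the one called $S^u(v)$ by \citet{Hollom}. In his proof it bounds the growth of an average of optimal costs, whereas in Lemma~\ref{lem:rejoin} it is an exact proportion of color changes. Using his sharper estimate for it in place of Lemma~\ref{lem:balance} gives his bound $(\pi/2+o(1))\sqrt n$ for our geodesics.

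\paragraph{Finding a geodesic.}
One can sample $P$ without building the whole family. Shuffle each list uniformly and independently within each color, which does not affect Lemma~\ref{lem:rejoin}. A random output path then has a uniformly random first edge and continues by a local rule. After arriving at $v$ on a red edge, it keeps its color with probability $\min\{1,b/a\}$. After arriving on a blue edge, it keeps its color with probability $\min\{1,(1-b)/(1-a)\}$. In either case it takes a uniformly random outgoing edge of the resulting color. Following this rule requires inspecting at most $n^2$ edges.

\paragraph{More colors.}
Hollom suggests that his method should extend to $r$ colors. Ours does so as follows. At each vertex, join copies of equal color for as long as possible, and join the rest arbitrarily. The proportion of changes at $v$ is then $\frac12\sum_c|a_c-b_c|$, where $a_c$ and $b_c$ are the incoming and outgoing fractions of color $c$. Define $Z_c$ as in Lemma~\ref{lem:balance}, with color $c$ in place of red. Each pair of positions contributes to at most two colors, so $\sum_c\E Z_c^2\le2/m$. By Cauchy--Schwarz the expected proportion is at most $\sqrt{r/(2m)}$, and summing over $k$ yields an antipodal geodesic with at most $2\sqrt{rn}$ color changes.

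\section{Conclusion}\label{sec:concl}

The bound of \citet{KPSS} follows from sorting two lists at each vertex and one application of Cauchy--Schwarz, with no information about colorings of small cubes. The order $\sqrt n$ is the limit of any argument that starts at a uniformly random vertex: when the layers of edges alternate in color, the average starting vertex needs $\Omega(\sqrt n)$ changes \citep{KPSS,Hollom}. Further progress on Conjecture~\ref{conj} will therefore have to choose the starting vertex according to the coloring.

\begin{thebibliography}{8}

\bibitem[Djaljapayan(2026)]{Dj}
V.~Djaljapayan.
Antipodal paths: a short proof by counting intersections.
arXiv:2611.16243, 2026.

\bibitem[Dvo\v{r}\'ak(2020)]{Dvorak}
V.~Dvo\v{r}\'ak.
A note on Norine's antipodal-colouring conjecture.
\emph{Electronic Journal of Combinatorics}, 27(2):P2.26, 2020.

\bibitem[Feder and Subi(2013)]{FS}
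T.~Feder and C.~Subi.
On hypercube labellings and antipodal monochromatic paths.
\emph{Discrete Applied Mathematics}, 161(10--11):1421--1426, 2013.

\bibitem[Hollom(2026)]{Hollom}
L.~Hollom.
Hypercube geodesics with few colour changes.
arXiv:2605.20184, 2026.

\bibitem[Kirchweger et~al.(2025)]{KPSS}
M.~Kirchweger, T.~Peitl, B.~Subercaseaux, and S.~Szeider.
From the finite to the infinite: sharper asymptotic bounds on Norin's conjecture via SAT.
arXiv:2511.08386, 2025.

\bibitem[Leader and Long(2014)]{LL}
I.~Leader and E.~Long.
Long geodesics in subgraphs of the cube.
\emph{Discrete Mathematics}, 326:29--33, 2014.

\bibitem[Norin(2008)]{Norin}
S.~Norin.
Edge-antipodal colorings of cubes.
Open Problem Garden, 2008.

\bibitem[Wu and Yang(2026)]{WY}
H.~Wu and N.~Yang.
A chain-level Borsuk--Ulam obstruction proof of Norine's antipodal-coloring conjecture.
arXiv:2607.19276, 2026.

\end{thebibliography}

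\end{document}
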